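\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{Tangent lines to cubic surfaces and $D$-simplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mallory proved that no positive symmetric power of the tangent bundle of a
smooth cubic surface $X$ has a nonzero section, and deduced that the cone over
$X$, a Gorenstein rational singularity, has no differential operators of
negative degree. We give a short proof of both statements. Sending a tangent
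line to its third point of intersection with $X$ defines a map from a threefold
to a surface, and the vanishing follows by computing one degree on a curve in a
fiber. The same computation shows that $H^0(X,\Sym^mT_X\otimes\OO_X(e))=0$ for
$e<m/3$, in every characteristic; this range is optimal.
\end{abstract}

\section{Introduction}

Let $R$ be a finitely generated $\C$-algebra and $D_R$ its ring of differential
operators. A smooth domain $R$ is \emph{$D$-simple}, meaning that it is simple
as a $D_R$-module, but by \cite{BGG} the cone over the Fermat plane cubic is
not. Following questions of \cite{LS}, and in view of the $D$-simplicity of
strongly $F$-regular rings in characteristic $p$ \cite{Smith}, Hsiao asked
whether Gorenstein rational singularities are always $D$-simple
\cite[Question~5.1]{Hsiao}. Mallory showed that they are not:

\begin{thm}[{\cite[Theorem~1.2 and Section~5]{Mal}}]
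\label{ring}
Let $F$ be a cubic form defining a smooth surface in $\PP^3_\C$, for instance
$F=x_0^3+x_1^3+x_2^3+x_3^3$, and let $R=\C[x_0,x_1,x_2,x_3]/(F)$. Then $R$ is
Gorenstein, has rational singularities, and has no nonzero differential
operator of negative degree. Consequently $R$ is not $D$-simple, and the ring
$D_R$ is not simple.
\end{thm}

The proof in \cite{Mal} has two parts. The first is a cohomological computation
showing that a smooth cubic surface $X$ in characteristic $0$ has
$H^0(X,\Sym^mT_X)=0$ for all $m\geq1$ \cite[Theorem~5.2]{Mal}. The second is a
criterion of \cite{Hsiao} relating operators on $R$ to the tangent bundle of
$X$. In this note we give a short direct argument for each part. Writing
$\Sym^mT_X(e)$ for $(\Sym^mT_X)\otimes\OO_X(e)$, we obtain the first part in a
stronger form:

\begin{thmm}[Theorem~\ref{main}]
Let $X\subset\PP^3$ be a smooth cubic surface over any field, and let $m\geq0$.
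Then $H^0(X,\Sym^mT_X(e))=0$ for every integer $e<m/3$. In particular,
$H^0(X,\Sym^mT_X)=0$ for all $m\geq1$, and $T_X$ is not big.
\end{thmm}

The threefold $\PP T_X$ parametrizes tangent lines to $X$, and such a line, if
not contained in $X$, meets $X$ in a third point. The coordinates of that point
are sections of $\Sym^3T_X(1)$. Thus, if $\zeta$ is the tautological class and
$H$ is the hyperplane class, $3\zeta+H$ has degree zero on the curves along
which the third point is constant. Since $H$ has positive degree on these
curves, $\zeta$ has negative degree. Such curves fill a dense subset of
$\PP T_X$, so no positive multiple of $\zeta$ is effective.

\begin{rem}
The closest earlier argument is that of Bogomolov and De Oliveira
\cite[Theorem~A]{BO}, who use negativity along the fibers of a different map to
get the vanishing for $e<0$. Their argument stops just short of $e=0$, for
which they give a separate and longer proof. The third-point construction is
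itself classical. Our contribution is to use it in place of their map; see
Section~\ref{compare} for details and for the other known proofs.
\end{rem}

Section~\ref{diffops} fixes notation for differential operators. In
Section~\ref{symbol} we pass from an operator on $R$ to a symmetric tensor on
$X$, and in Section~\ref{cubic} we prove the two theorems.
Sections~\ref{compare} and~\ref{poschar}, which are not needed for the proofs,
discuss earlier work and positive characteristic. The further results of
\cite{Mal} (del Pezzo surfaces of degree $4$, and the partial converse) are not
treated here.

\section{Differential operators on graded rings}
\label{diffops}

Let $k$ be a field and $R$ a commutative $k$-algebra. A $k$-linear map $\delta$
between $R$-modules is a differential operator of order $\leq0$ if it is
$R$-linear, and of order $\leq n$ if $[\delta,g]$ has order $\leq n-1$ for every
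$g\in R$. The same definition applies to maps of sheaves; see
\cite[\S16.8]{EGA}. The differential operators $R\to R$ form the ring $D_R$.

Now let $R=\bigoplus_{d\geq0}R_d$ be graded, with $R_0=k$ and
$\m=R_{>0}\neq0$. An operator $\delta$ has \emph{degree} $e$ if
$\delta(R_d)\subset R_{d+e}$ for all $d$. We use two standard facts. First, the
homogeneous components of a differential operator are differential operators.
Second, an operator of order $\leq n$ on $R$ extends uniquely to one on each
localization $R_f$, by the formula
\[
\delta(g/f^i)=f^{-i}\bigl(\delta(g)-[\delta,f^i](g/f^i)\bigr)
\]
and induction on $n$. The formula shows that the degree of $\delta$ is
preserved when $f$ is homogeneous.

\begin{rem}
\label{implic}
Suppose that $R$ has no nonzero operator of negative degree. Then
$D_R\m\subset\m$, so $R$ is not $D$-simple. Moreover, the annihilator of the
$D_R$-module $R/\m$ is a two-sided ideal containing $\m$ but not $1$, so $D_R$
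is not simple.
\end{rem}

\section{Operators on the cone and the tangent bundle}
\label{symbol}

The following is the form of Hsiao's criterion \cite[Theorem~1.2]{Hsiao} that
we need. To prove it, we restrict the operator to a single graded piece and
then take its principal symbol.

\begin{prop}
\label{tensor}
Let $k$ have characteristic $0$, and let $R$ be the homogeneous coordinate ring
of a smooth irreducible variety $X\subset\PP^N_k$. If $R$ has a nonzero
differential operator of degree $e$, then $H^0(X,\Sym^mT_X(e))\neq0$ for some
$m\geq0$.
\end{prop}

\begin{proof}
Let $\delta$ be the operator, and choose $d$ with $\delta(R_d)\neq0$. For each
nonzero homogeneous $f\in\m$, the extension of $\delta$ maps $(R_f)_d$ to
$(R_f)_{d+e}$. By uniqueness of extensions, these maps glue to a differential
operator
\[
\Delta:\OO_X(d)\to\OO_X(d+e),
\]
which is nonzero because $R\subset R_f$. Let $m\geq0$ be least such that
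$\Delta$ has order $\leq m$. For local functions $g_1,\dots,g_m$ on $X$, the
map $[\cdots[\Delta,g_1],\dots,g_m]$ is $\OO_X$-linear, so it is a local
section of $\OO_X(e)$. It is symmetric in the $g_i$, a derivation in each of
them, and not always zero, by the choice of $m$. It therefore defines a nonzero
homomorphism $\Sym^m\Omega_X\to\OO_X(e)$. Finally,
$(\Sym^m\Omega_X)^\vee\cong\Sym^mT_X$ in characteristic~$0$.
\end{proof}

\section{The tangent bundle of a cubic surface}
\label{cubic}

\begin{thm}
\label{main}
Let $X\subset\PP^3$ be a smooth cubic surface over any field $k$, and let
$m\geq0$. Then $H^0(X,\Sym^mT_X(e))=0$ for every integer $e<m/3$. In
particular, $H^0(X,\Sym^mT_X)=0$ for all $m\geq1$, and $T_X$ is not big.
\end{thm}

Here, as in \cite{Mal}, $T_X$ is called big if $\OO_{\PP T_X}(1)$ is big, which
requires $H^0(X,\Sym^mT_X)\neq0$ for some $m\geq1$. We first deduce the
statement about rings.

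\begin{proof}[Proof of Theorem~\ref{ring}]
If $R$ has a nonzero operator of degree $e$, then Proposition~\ref{tensor} and
Theorem~\ref{main} give $e\geq m/3\geq0$ for some $m$. Remark~\ref{implic} then
gives the two assertions about simplicity.

The assertions about singularities are standard. As a hypersurface, $R$ is
Gorenstein. Blowing up the vertex gives a resolution $Y\to\Spec R$, where $Y$
is the total space of $\OO_X(-1)$ over $X=\Proj R$, and so
$H^i(Y,\OO_Y)=\bigoplus_{j\geq0}H^i(X,\OO_X(j))$. For $j\geq0$ the first two
terms of $0\to\OO_{\PP^3}(j-3)\to\OO_{\PP^3}(j)\to\OO_X(j)\to0$ have no higher
cohomology. Hence $H^i(Y,\OO_Y)$ is $R$ for $i=0$ and zero for $i>0$; that is,
$R$ has rational singularities.
\end{proof}

To prove Theorem~\ref{main} we may extend the ground field, so assume that $k$
is algebraically closed. Let $F$ be the equation of $X$, and write
$dF_x(v)=\sum_iv_i\,(\partial_iF)(x)$ for $x,v\in k^4$. We use the same letter
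for a nonzero vector and its point in $\PP^3$.

We start from the same identification as \cite{Mal}: since $\Omega_X$ has rank
$2$ and determinant $\OO_X(-1)$, the wedge product gives
$T_X\cong\Omega_X(1)$. The dual of $\Omega_X(1)$ has fiber $(\ker dF_x)/kx$ at
$x$. So the bundle $\PP T_X$ of rank-one quotients is the irreducible
projective threefold
\[
P=\{(x,\ell): x\in X,\ \ell\text{ a line tangent to $X$ at $x$}\},
\]
with projection $\pi(x,\ell)=x$. Put
$\OO(m,e)=\OO_{\PP T_X}(m)\otimes\pi^*\OO_X(e)$, so that
\[
H^0(P,\OO(m,e))=H^0(X,\Sym^mT_X(e))\qquad(m\geq0).
\]
A point $(x,\ell)$ is represented by vectors $x,v$ spanning $\ell$, with
$F(x)=dF_x(v)=0$. The vector $x$ spans the fiber of $\OO(0,-1)$, and the class
of $v$ modulo $x$ spans the fiber of $\OO(-1,0)$. Thus a form of degree $m$ in
$v$ and degree $e$ in $x$ defines a section of $\OO(m,e)$, provided that its
value on such pairs is unchanged by $v\mapsto v+tx$.

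Let $P^\circ\subset P$ be the open set where $\ell\not\subset X$.

\begin{lem}
\label{third}
The third point of $\ell\cap X$ defines a morphism $\rho:P^\circ\to X$, and
$\rho^*\OO_X(1)\cong\OO(3,1)|_{P^\circ}$.
\end{lem}

\begin{proof}
Let $Q=dF_v(x)$, which is quadratic in $v$ and linear in $x$. Since
$F(x)=dF_x(v)=0$, the restriction of $F$ to $\ell$ is
\[
F(ax+bv)=b^2\bigl(aQ+bF(v)\bigr).
\]
The third point of intersection is therefore
\begin{equation}
\label{formula}
y=F(v)\,x-Q\,v.
\end{equation}
Substituting $a+bt$ for $a$ shows that $v\mapsto v+tx$ fixes $Q$ and changes
$F(v)$ to $F(v)+tQ$, so it fixes $y$. The four coordinates of $y$ have degree
$3$ in $v$ and degree $1$ in $x$, so they are sections of $\OO(3,1)$. They
vanish together exactly when $F(v)=Q=0$, that is, when $\ell\subset X$.
\end{proof}

\begin{lem}
\label{curves}
There is a dense open set $U\subset P$ each of whose points lies on an
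irreducible projective curve $C\subset P^\circ$ contracted by $\rho$.
\end{lem}

\begin{proof}
The surface $X$ contains only finitely many lines: by adjunction a line has
self-intersection $-1$, so it cannot move. Let $X_0\subset X$ be the complement
of the lines, and let $U=\rho^{-1}(X_0)$. This open set is nonempty. Indeed,
for $x\in X_0$ the binary quadratic form $Q$ on $(\ker dF_x)/kx$ has a
nontrivial zero, and there \eqref{formula} gives $\rho(x,\ell)=x$.

Let $p\in U$ and $y=\rho(p)$. No line through $y$ lies in $X$, so the closed
subset $\{(x,\ell):y\in\ell\}$ of $P$ is contained in $P^\circ$. The fiber
$\rho^{-1}(y)$ is closed in this subset, and hence projective. Each of its
components has dimension at least $\dim P-\dim X=1$, so it contains an
irreducible projective curve through $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $C$ be a curve as in Lemma~\ref{curves}. By Lemma~\ref{third}, $\OO(3,1)$
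has degree $0$ on $C$. It has degree $3$ on the fibers of $\pi$, so $\pi$ does
not contract $C$, and $h=\deg\OO(0,1)|_C$ is positive. For $e<m/3$ we get
\[
\deg\OO(m,e)|_C=(e-m/3)\,h<0.
\]
A section of $\OO(m,e)$ therefore vanishes on every such $C$. It then vanishes
on the dense set $U$, and so it is zero.
\end{proof}

\begin{rem}
The range $e<m/3$ is optimal for every $m$. The bundles $\OO(1,1)$, $\OO(2,1)$
and $\OO(3,1)$ have nonzero sections, given by a Pl\"ucker coordinate
$x_iv_j-x_jv_i$, by $Q$, and by a coordinate of $y$. (If $Q$ vanished
identically, then $\rho$ would agree with $\pi$, which does not contract $C$.)
Products of these with linear forms in $x$ give a nonzero section of
$\OO(m,e)$ whenever $e\geq m/3\geq0$.
\end{rem}

\section{Comparison with earlier proofs}
\label{compare}

\begin{rem}[cohomological proofs]
The proof of $H^0(X,\Sym^mT_X)=0$ in \cite[Section~5]{Mal} takes symmetric
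powers of the Euler sequence to control $H^0$, $H^1$ and $H^2$ of twists of
$\Sym^m\Omega_{\PP^3}$, with a separate argument for one boundary twist. It
then restricts to $X$ and takes symmetric powers of the conormal sequence. The
statement also follows from the vanishing theorems of Br\"uckmann and Rackwitz
\cite{BR}, on which \cite[Theorem~1.3]{HLS} is based, and from the Koszul
resolutions of Etesse \cite{Etesse}. The proof of Theorem~\ref{main} uses no
long exact sequence and no higher cohomology.
\end{rem}

\begin{rem}[the tangent map]
Bogomolov and De Oliveira work with the fourfold of pairs $(x,y)$, where $y$
lies in the tangent plane at $x$, and with its projection to $\PP^3$.
Negativity on the fibers gives the vanishing for $e<0$ \cite[Theorem~A]{BO}, a
result first proved by Schneider \cite{Sch}. Together with Hsiao's criterion,
this already suffices for Theorem~\ref{ring}. For $e=0$, however, the relevant
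line bundle is trivial on the fibers. In that case they prove that the fibers
are connected, descend sections to polynomials on $\PP^3$, characterize the
polynomials that arise, and show that these vanish on the tangent trisecant
variety, which is all of $\PP^3$ \cite[Theorem~B]{BO}.

Our curves $C$ are closely related to their fibers over points $y\in X$: both
project into the polar curve $\{x\in X:dF_x(y)=0\}$. The gain comes from
Lemma~\ref{third}, which moves the boundary of the negativity argument from
$e=0$ to $e=m/3$. The case $e=0$ then needs none of the additional steps. On
the other hand, \cite{BO,BR,Etesse,HLS} treat hypersurfaces of higher degree
and dimension, and we do not.
\end{rem}

\begin{rem}[the passage to operators]
Hsiao's argument, as presented in \cite[Section~4]{Mal}, pushes forward the
sheaves of differential operators on the punctured cone. It identifies their
graded pieces with twisted symmetric powers of an extension of $T_X$ by
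$\OO_X$, and then makes two inductions on the order.
Proposition~\ref{tensor} avoids the extension and both inductions. Its only
ingredients are the familiar view of a homogeneous operator as an operator
between line bundles, and the usual principal symbol.
\end{rem}

\begin{rem}[the third point]
The map $\rho$ underlies the classical unirationality constructions for cubic
hypersurfaces; see \cite{Kollar}, and \cite[Section~2]{Voisin} for a recent use
on cubic surfaces. We do not know of an earlier application to the vanishing of
symmetric tensors, or of an earlier source for the bound $m/3$. That bound
implies that $\OO(1,0)$ is not a limit of effective $\mathbb Q$-divisor
classes, since every effective divisor has nonnegative degree on a general
fiber of $\rho$. In other words, $T_X$ is not pseudoeffective. This was first
shown by H\"oring, Liu and Shao \cite[Theorem~1.2]{HLS}, using the $27$ conic
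bundles on $X$ and the divisorial Zariski decomposition.
\end{rem}

\section{The situation in characteristic $p$}
\label{poschar}

Over a perfect field of characteristic $p\geq5$, the cone over the Fermat cubic
surface is strongly $F$-regular. It is therefore $D$-simple by
\cite[Theorem~2.2]{Smith}, and has operators of negative degree; see
\cite[Section~8]{Mal}. Theorem~\ref{main} nevertheless holds over such a field.
The only step of our proof that fails is the isomorphism
$(\Sym^m\Omega_X)^\vee\cong\Sym^mT_X$ at the end of
Proposition~\ref{tensor}. Thus some negative twist of some
$(\Sym^m\Omega_X)^\vee$ has a nonzero section, although $T_X$ is not big. For
the role of the bundles $(\Sym^m\Omega_X)^\vee$ in characteristic $p$, see
\cite{MalFFRT}.

\end{document}
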